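# The stable norm in codimension one: a sharp modulus of differentiability and the exact directions of differentiability

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $(M,g)$ be a smooth, closed, connected, oriented Riemannian manifold of dimension $n\ge2$. Identify $H_{n-1}(M;\mathbb R)$ with $H=H^1(M;\mathbb R)$, and let $S$ be the stable norm on $H$. Let $\Gamma\subset H_1(M;\mathbb R)$ be the integer lattice. Fix a Euclidean norm on $H_1(M;\mathbb R)$ and its dual on $H$.

Write $\partial S(\alpha)\subset H_1(M;\mathbb R)$ for the subdifferential and $S'(\alpha;\xi)$ for the one-sided directional derivative. The directions of differentiability form the linear space
$$\mathcal D(\alpha)=\{\xi:S'(\alpha;\xi)+S'(\alpha;-\xi)=0\}=(\partial S(\alpha)-\partial S(\alpha))^\perp .$$
A subspace is *rational* if it is spanned by integer classes. The smallest rational subspace containing $\alpha$ is
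$$V(\alpha)=\{k\in\Gamma:\alpha(k)=0\}^\perp .$$

### Previous results

Auer and Bangert [AB] proved that $V(\alpha)\subset\mathcal D(\alpha)$ on every $M$. Earlier results concerned twist maps and the 2-torus (Mather [Mat], Bangert [Ban]), surfaces (Massart [Mas1]), and periodic nonparametric problems (Senn [Se1]).

Junginger-Gestrich [JG] related the remaining directions to gaps in the minimizing lamination; I rely on the accounts of this work in [CGN, N]. On tori, Chambolle, Goldman and Novaga [CGN] give the complete qualitative answer for general elliptic surface energies. There $\mathcal D(\alpha)=H$ if the strongly Birkhoff plane-like minimizers foliate the torus, and $\mathcal D(\alpha)=V(\alpha)$ otherwise. In the periodic setting, Senn [Se1, Se2] also estimated the jumps of the derivative, that is, the sizes of crystal faces.

More recently, Backus [Bac] constructed, for $n\le7$, the lamination calibrated by all calibrations in a given class, and used it to study flats of the stable unit ball. Nguyen [N] and Marques, Neves and Sun [MNS] constructed nonflat tori with minimizing foliations in every primitive class.

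### What is new

The first theorem replaces the qualitative statement of [AB] by an inequality for every pair of classes. Define
$$R(\alpha,\beta)=\inf\{|k|:k\in\Gamma,\ \alpha(k)\le0<\beta(k)\},\qquad \inf\emptyset=\infty .$$

**Theorem 1.** Let $\kappa=1$ if $n\le15$, and let $0<\kappa<8/(n-8)$ if $n\ge16$. There is a constant $C$ such that, for all $\alpha,\beta\in H$ and all $\ell\in\partial S(\alpha)$,
$$\boxed{\,0\le S(\beta)-S(\alpha)-\ell(\beta-\alpha)\le C\,\frac{|\beta-\alpha|}{R(\alpha,\beta)^{\kappa}}\,.}$$
The constant is uniform over metrics for which $g$ and $g^{-1}$ are bounded in $C^2$. With this uniformity, no exponent larger than $1$ is possible on $T^n$, for any $n\ge2$.

**Corollary.** Let $\ell\in\partial S(\alpha)$.

(a) Put $Q_\alpha(s)=\inf\{|k|:k\in\Gamma,\ 0<|\alpha(k)|<s|k|\}$. For $h\in V(\alpha)$,
$$0\le S(\alpha+h)-S(\alpha)-\ell(h)\le C|h|\,Q_\alpha(|h|)^{-\kappa}.$$

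(b) Let $\gamma>0$ and $\tau\ge0$. Suppose that $|\alpha(k)|\ge\gamma|k|^{-\tau}$ for all $k\in\Gamma$ with $\alpha(k)\ne0$. For $h\in V(\alpha)$,
$$0\le S(\alpha+h)-S(\alpha)-\ell(h)\le C|h|\,(|h|/\gamma)^{\kappa/(\tau+1)}.$$

(c) For $\xi\in H$, put $q=\inf\{|k|:k\in\Gamma,\ \alpha(k)=0\ne\xi(k)\}$. Then
$$S'(\alpha;\xi)+S'(\alpha;-\xi)\le C|\xi|\,q^{-\kappa}.$$

Since $Q_\alpha(s)\to\infty$ as $s\to0$, part (a) is the Auer–Bangert theorem with an explicit modulus. Part (b) gives pointwise $C^{1,\kappa/(\tau+1)}$ regularity at every Diophantine class, with no assumption that $g$ is close to flat.

The second theorem determines $\mathcal D(\alpha)$ on every $M$. Let $\bar M\to M$ be the abelian cover with deck group $\Gamma$. A measurable vector field $z$ on $M$ is *admissible* if $|z|\le1$ and $\operatorname{div}z=0$ weakly. It is a *calibration of $\alpha$* if also $\int_M\eta(z)=S(\alpha)$ for closed forms $\eta$ representing $\alpha$.

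For a set $E\subset\bar M$ of locally finite perimeter, put $\partial E=\operatorname{spt}|D1_E|$. We say that $z$ *calibrates* $E$ if $|D1_E|=\operatorname{div}(1_Ez)$, where $z$ is lifted to $\bar M$. The *Aubry set* $\mathcal A_\alpha\subset M$ is the projection of
$$\bar{\mathcal A}_\alpha=\bigcup\{\partial E:E\text{ is calibrated by every calibration of }\alpha\}.$$

**Theorem 2.** In every dimension, $\mathcal A_\alpha$ is closed and
$$\boxed{\,\mathcal D(\alpha)=\ker\big(H^1(M;\mathbb R)\to H^1(M\setminus\mathcal A_\alpha;\mathbb R)\big).}$$
In particular, $\mathcal D(\alpha)$ is always a rational subspace. Equivalently, the affine hull of every exposed face of the dual unit ball is a translate of a rational subspace.

Since $\alpha\in\mathcal D(\alpha)$ by homogeneity, rationality again implies the Auer–Bangert theorem.

To my knowledge, Theorem 1 is new even on tori. Theorem 2 extends to arbitrary manifolds the complete description known on tori. I do not claim that the exponent in Theorem 1 is optimal for $n\ge16$, or for each individual smooth metric.

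To prove Theorem 1, we relabel the leaves of a minimizer for $\alpha$ so as to obtain a function with periods $\beta$. The relabelling can be made consistent on about $R(\alpha,\beta)$ chosen pieces of leaves (Section 4). These cut the regular region into thin slabs, on which calibrations are close to each other (Section 3). Section 5 bounds the region near singularities.

## 2. Preliminaries

Constants in Sections 2–6 have the uniformity stated in Theorem 1. Near a point $x$ we use a chart from a fixed finite atlas, followed by an affine map that sends $x$ to $0$ and makes $g(x)$ Euclidean.

### Duality and defect measures

Fix $\chi\in C_c^\infty(\bar M)$, $\chi\ge0$, whose translates $\chi_k(x)=\chi(k^{-1}x)$ sum to $1$. We identify invariant measures $\mu$ on $\bar M$ with measures on $M$, so that $\mu(M)=\mu(\chi)$.

Let $BV_\alpha$ consist of the functions $u\in BV_{\rm loc}(\bar M)$ with $u(kx)=u(x)+\alpha(k)$. A bounded divergence-free field $X$ on $M$ has a class $[X]\in H_1(M;\mathbb R)$, given by $[X]([\eta])=\int_M\eta(X)$. We have
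$$[X](\alpha)=-\int_{\bar M}u\,X\cdot\nabla\chi\qquad(u\in BV_\alpha).\tag{1}$$
For smooth $u$ this is integration by parts. Adding an invariant function to $u$ changes nothing, because $\sum_k\nabla\chi_k=0$.

We use the standard existence and duality statements [AB, Proposition 2.4, Lemma 3.4, §§3.3 and 5]:
$$S(\alpha)=\min_{u\in BV_\alpha}|Du|(M),\qquad \partial S(\alpha)=\{[z]:z\text{ is a calibration of }\alpha\}.\tag{2}$$

For admissible $z$ and $v\in BV_{\rm loc}(\bar M)$, define the *defect*
$$e_z(v)=|Dv|-\operatorname{div}(vz),\qquad e_z(E)=e_z(1_E).$$
It is a nonnegative Radon measure, by strict approximation of $v$ by smooth functions. The following properties are inherited from total variation:

- For $0\le\varphi\in C_c^1$, the number $e_z(v)(\varphi)$ is lower semicontinuous under $L^1_{\rm loc}$ convergence of $v$.
- The coarea formula $e_z(v)=\int e_z(\{v>t\})\,dt$ holds.
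- $e_z(E\cap F)+e_z(E\cup F)\le e_z(E)+e_z(F)$.

Thus the sets calibrated by $z$ are closed under $L^1_{\rm loc}$ limits, countable unions and countable intersections. They are *minimizing*, meaning that they minimize perimeter under compactly supported changes.

By (1),
$$e_z(u)(M)=|Du|(M)-[z](\alpha)\qquad(u\in BV_\alpha).\tag{3}$$
If $u$ is a minimizer in (2), each calibration of $\alpha$ therefore calibrates almost every set $\{u>t\}$. By monotone limits, it calibrates all of them.

### Regularity

We use the following classical facts about minimizing sets [G, Si1]. Here $y\in\partial E$, and $r\le r_1$ for a small constant $r_1$.

**(R1)** Both $E\cap B(y,r)$ and $B(y,r)\setminus E$ have volume at least $cr^n$. The ratio
$$\vartheta_E(y,r)=e^{Cr}\frac{|D1_E|(B(y,r))}{\omega_{n-1}r^{n-1}}$$
is nondecreasing in $r$, at least $1$, and uniformly bounded.

**(R2)** Minimizing sets are compact in $L^1_{\rm loc}$, also under blow-up. The limits are minimizing and the perimeter measures converge. A Euclidean minimizer with constant density ratio at $y$ is a cone with vertex $y$.

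**(R3)** Outside a closed set of dimension at most $n-8$, the set $\partial E$ is a smooth minimal hypersurface. Nontrivial minimizing cones in $\mathbb R^j$, $j\le7$, are half-spaces.

**(R4)** Given $\delta_0>0$, there are $\varepsilon_0,r_0>0$ and $L>1$, with $Lr_0\le r_1$, such that the following holds. If $r\le r_0$ and $\vartheta_E(y,Lr)\le1+\varepsilon_0$, then, after dilation by $1/r$, the set $E$ is $\delta_0$-close in $C^2$ to a half-space in the ball of radius $100$ about $y$.

The last fact is $\varepsilon$-regularity combined with Schauder estimates. We fix a small dimensional $\delta_0$ and corresponding $\varepsilon_0,L,r_0$, with $r_0$ small. The volume bounds in (R1) also show that minimizers in (2) are locally bounded.

## 3. Calibrations in a thin slab

Let $B=B(x,r)$ with $r\le r_0$. Call $E$ *graphical at $B$* if, after a rotation of coordinates,
$$E=\{x_n>f(x')\}\quad\text{in }\{|x'|<6r,\ |x_n|<6r\},$$
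where
$$|f|\le3r,\qquad|\nabla f|+r|\nabla^2f|\le\tfrac1{10}.$$
Fix $\zeta\in C_c^\infty(2B)$ with $0\le\zeta\le1$, $\zeta=1$ on $B$, and $|\nabla\zeta|\le C/r$.

**Lemma 3.** Let $E$ be graphical at $B$ and calibrated by $z_0$. Let $z$ be admissible, let $w>0$, and put $a=w^2r^{n-3}$. Then
$$\Big(\frac1r\int_{\{|x_n-f|<w\}}\zeta\,|z-z_0|\Big)^2\le Ca\,\big(e_z(E)(\zeta^2)+a\big).$$

*Proof.* Put $\sigma=x_n-f(x')$, $\nu=\nabla\sigma/|\nabla\sigma|$, and $G=2B\cap\{|\sigma|<w\}$. Then $\operatorname{vol}G\le Cwr^{n-1}$.

The function $\operatorname{div}\nu$ vanishes on the minimal hypersurface $\{\sigma=0\}$. It depends on $x_n$ only through $g$ and its first derivatives. Rescaling to $r=1$ therefore shows that $|\operatorname{div}\nu|\le C|\sigma|/r^2$.

Let $v$ be the truncation of $(\sigma+w)/(2w)$ to $[0,1]$. Both $Dv$ and $D1_E$ point in the direction $\nu$. Integration by parts gives
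$$e_z(v)(\zeta^2)-e_z(E)(\zeta^2)=\int(v-1_E)\big[(z-\nu)\cdot\nabla\zeta^2-\zeta^2\operatorname{div}\nu\big].$$
Put $I=\int_G\zeta^2|z-\nu|^2$. On $G$ we have $|\nabla v|\ge1/(4w)$ and $1-z\cdot\nu\ge\frac12|z-\nu|^2$. Consequently
$$\frac I{8w}\le e_z(v)(\zeta^2)\le e_z(E)(\zeta^2)+C\sqrt{aI/w}+Ca.$$
It follows that $I\le Cw\,(e_z(E)(\zeta^2)+a)$. The same estimate holds for $z_0$, whose defect is zero. Hence
$$\int_G\zeta^2|z-z_0|^2\le Cw\,\big(e_z(E)(\zeta^2)+a\big).$$
Cauchy–Schwarz and the bound on $\operatorname{vol}G$ finish the proof. ∎

## 4. Relabelling the leaves

**Lemma 4.** Let $\mathcal K\subset\Gamma$ be finite and symmetric, and put $k_*=\max_{\mathcal K}|k|$ and $h=\beta-\alpha$. Let $T\subset\mathbb R$ be finite with
$$4k_*\,\#T<R(\alpha,\beta).$$
There is a nondecreasing Lipschitz function $\theta:\mathbb R\to\mathbb R$ such that the functions $\theta_k(t)=\theta(t-\alpha(k))+\beta(k)$ satisfy
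$$|\theta_k-\theta|\le2k_*|h|\ \text{ on }\mathbb R,\qquad\theta_k=\theta\ \text{ on }T\qquad(k\in\mathcal K).$$

*Proof.* We use the standard shortest-path solution of difference constraints. Only finitely many $k\in\Gamma$ have $|k|\le4k_*\#T$. For these, $\beta(k)>0$ implies $\alpha(k)>0$. So there is $\Lambda\ge1$ with
$$\beta(k)\le\Lambda\,\alpha(k)_+\qquad\text{whenever }|k|\le4k_*\#T.\tag{4}$$

Form a directed multigraph with vertex set $\mathbb R$ and three kinds of edges:

- *slides* $t\to t'$, of cost $\Lambda(t'-t)_+$;
- *ordinary jumps* $t\to t+\alpha(k)$, labelled by $k\in\mathcal K$, of cost $\beta(k)+2k_*|h|$;
- *special jumps* $t\to t+\alpha(k)$, labelled by $k\in\mathcal K$, of cost $\beta(k)$, allowed when at least one endpoint lies in $T$.

We claim that every cycle has nonnegative cost. It suffices to treat cycles without repeated vertices. Suppose such a cycle has $p$ special and $q$ ordinary jumps. Then $p\le2\#T$.

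Let $-k$ be the sum of the labels, so that $|k|\le(p+q)k_*$. The slides have total displacement $\alpha(k)$. The cost is therefore at least
$$\Lambda\,\alpha(k)_+-\beta(k)+2qk_*|h|.$$
If $q\le p$, this is nonnegative by (4). If $q>p$, it is at least $-h(k)+2qk_*|h|\ge0$. This proves the claim.

Let $\theta(t)$ be the infimum of the costs of paths from $0$ to $t$. It is finite, because slides join $0$ and $t$ in both directions and cycles have nonnegative cost. For every edge $t\to t'$, the difference $\theta(t')-\theta(t)$ is at most the cost of that edge. Slides give monotonicity and the Lipschitz property. Jumps and their reverses give the other two assertions. ∎

The Lipschitz constant $\Lambda$ will not enter any estimate.

## 5. Covering the nearly singular points

This section adapts the quantitative stratification of Cheeger and Naber [CN] to nested families. The idea of stratifying a whole family is due to Chodosh, Mantoulidis and Schulze [CMS1, CMS2]; Li [Li] gave Minkowski estimates in Euclidean space. We prove the form we need. For the first lemma, compare [CMS1, Proposition 3.3].

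**Lemma 5.** Let $F_0\subset F_1\subset\mathbb R^n$ be minimizing cones with vertices $y_i\in\partial F_i$, neither a half-space. Then $F_0=F_1$, and this set is invariant under translations parallel to $y_0-y_1$.

*Proof.* Blowing down gives $F_0-y_0\subset F_1-y_1$. By Simon's strict maximum principle [Si2], nested minimizing sets with connected, intersecting boundaries coincide. So these two cones are equal; call them $F$.

Put $e=y_0-y_1$. Then $F+e\subset F$, and by scaling $F+se\subset F$ for all $s>0$. Thus $f=e\cdot\nu\ge0$, where $\nu$ is the inner normal. On the regular part $\Sigma$ of $\partial F\cap S^{n-1}$, we have $\Delta_\Sigma f=-|\mathrm{II}|^2f$. Moreover $\Sigma$ is connected [BG]. Hence $f>0$ or $f\equiv0$.

If $f>0$, testing with $\psi^2/f$ gives
$$\int_\Sigma|\mathrm{II}|^2\psi^2\le\int_\Sigma|\nabla\psi|^2\qquad(\psi\in C_c^1(\Sigma)).$$
The singular set has codimension at least $7$ in the link. By the area bounds, there are therefore cutoffs $\psi_j\to1$ with $\int|\nabla\psi_j|^2\to0$. Then $\mathrm{II}=0$ and $F$ is a half-space, a contradiction. So $f\equiv0$, which means $\partial_e1_F=0$. ∎

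Let $\mathcal F$ be a $\Gamma$-invariant family of minimizing sets in $\bar M$, totally ordered by inclusion. Let $Z_r\subset M$ be the projection of
$$\{y:\ y\in\partial E\text{ and }\vartheta_E(y,r)>1+\varepsilon_0\text{ for some }E\in\mathcal F\}.$$

**Lemma 6.** Let $d>m:=\max(n-8,0)$. For $r\le r_1$, the set $Z_r$ can be covered by $C_dr^{-d}$ balls of radius $r$. The constant is independent of $\mathcal F$.

*Proof.* Say that $y$ is *$\delta$-pinched at scale $s$* if some $E\in\mathcal F$ satisfies
$$y\in\partial E,\qquad\vartheta_E(y,\delta s)>1+\varepsilon_0,\qquad\vartheta_E(y,s/\delta)-\vartheta_E(y,\delta s)\le\delta.$$

*Claim.* For each $\lambda\in(0,\frac12)$ there is $\delta\in(0,r_1)$ such that, for $s\le\delta^2$, the points of any ball of radius $s$ that are $\delta$-pinched at scale $s$ lie, in coordinates, within $\lambda s$ of an affine $m$-plane.

Suppose this fails along a sequence $\delta\to0$. Choose $m+2$ pinched points, each at distance at least $\lambda s$ from the affine span of its predecessors. Rescale by $1/s$ and apply (R2). We obtain nested minimizing cones, of density at least $1+\varepsilon_0$, with $m+2$ affinely independent vertices. By Lemma 5 they coincide and split off a factor $\mathbb R^{m+1}$. Since $n-m-1\le7$, this contradicts (R3). The claim follows.

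The pinched points in such a ball can therefore be covered by $C_*\lambda^{-m}$ balls of radius $\lambda s$. The whole ball can be covered by $C_*\lambda^{-n}$ such balls. Here $C_*$ is independent of $\lambda$. Fix $\lambda$ with $C_*\lambda^{d-m}\le\frac12$, and then fix $\delta$.

We may assume $r\le\delta^3$. Put $s_j=\lambda^j\delta^2$, and let $J$ be maximal with $\delta s_J\ge r$. Lift each point of $Z_r$ and choose a set $E$ witnessing its membership. For $j\le J$, monotonicity gives $\vartheta_E(y,\delta s_j)>1+\varepsilon_0$. The intervals $[\delta s_j,s_j/\delta]$ have bounded overlap, and $\vartheta_E(y,\cdot)$ is bounded and monotone. So pinching fails for at most $Q$ indices $j<J$, with $Q$ independent of $r$ and $y$.

Sort the points by their sets of failing indices. There are at most $(J+1)^Q$ classes. Cover each class successively at scales $s_0,\dots,s_J$. The total number of balls at the last scale is at most
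$$C(J+1)^Q(C_*\lambda^{-m})^J\lambda^{-nQ}\le C'\lambda^{-dJ}.$$
Since $s_J$ is comparable to $r$, the lemma follows. ∎

## 6. Proof of Theorem 1

Put $h=\beta-\alpha$ and $R=R(\alpha,\beta)$. Choose a calibration $z_0$ of $\alpha$ with $[z_0]=\ell$, and a calibration $z$ of $\beta$. Put $X=z-z_0$. Since $\ell(\alpha)=S(\alpha)$, the quantity to estimate is
$$S(\beta)-\ell(\beta)=[X](\beta).$$
It lies between $0$ and $2S(h)$. We may therefore assume that $R$ is large.

Let $u\in BV_\alpha$ be a minimizer and put $E_t=\{u>t\}$. Since $z_0$ calibrates $E_t$,
$$e_t:=e_z(E_t)=-\operatorname{div}(1_{E_t}X)\ge0.\tag{5}$$

Fix $d$ with $\max(n-8,0)<d<n$ and $d\ne n/2$. We use the dyadic radii $r=2^{-j}r_0$ down to a smallest one, $\rho$, chosen in Step 5.

### Step 1. A covering by good balls

Apply Lemma 6 to $\mathcal F=\{E_t\}$. Call $B(x,r)\subset M$ *good* if $B(x,2r)\cap Z_{Lr}=\emptyset$. Let $W_r$ be the set of $x$ for which $B(x,r)$ is not good, and put $W_{2r_0}=M$.

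For each dyadic $r\in[\rho,r_0]$, let $\mathcal B_r$ consist of the balls of radius $r$ centred at a maximal $r$-separated subset of $W_{2r}\setminus W_r$. These balls are good, and together they cover $M\setminus W_\rho$. For each fixed $r$, their doubles have bounded overlap. Lemma 6 gives
$$\#\mathcal B_r\le Cr^{-d},\qquad\operatorname{vol}W_\rho\le C\rho^{n-d}.\tag{6}$$

Lift all the doubled balls into a fixed compact set $K\subset\bar M$ that projects onto $M$. Fix a finite symmetric set $\mathcal K\subset\Gamma$ containing every $k$ for which $\operatorname{spt}\chi_k$ meets $K$. Both $K$ and $\mathcal K$ are independent of $\alpha,\beta,\rho$.

### Step 2. Cutting each ball into thin slabs

Let $B\in\mathcal B_r$ and put
$$N_r=\lceil(r/\rho)^{n/2}\rceil.$$
For $t$ in the interval $(\operatorname{ess\,inf}_{2B}u,\operatorname{ess\,sup}_{2B}u)$, the boundary $\partial E_t$ meets $2B$. By (R4), each such $E_t$ is close to a half-space at scale $r$. The sets are nested, so the inner normals of these half-spaces are close to each other. Hence all these $E_t$ are graphical at $B$ in one coordinate system. Their graph functions $f_t$ are nondecreasing in $t$.

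After rescaling, the difference of two of these solutions of the minimal surface equation solves a linear uniformly elliptic equation in divergence form with bounded coefficients. Harnack's inequality [GT, Theorem 8.20 and Corollary 8.21] gives
$$\sup_{|x'|\le3r}|f_t-f_s|\le C|f_t(0)-f_s(0)|.\tag{7}$$

Partition $[-3r,3r]$ into intervals of length $r/N_r$, and take their preimages under the monotone map $t\mapsto f_t(0)$. This yields levels
$$\operatorname{ess\,inf}_{2B}u=t_0<t_1<\dots<t_I=\operatorname{ess\,sup}_{2B}u,\qquad I\le6N_r,$$
such that $f_t(0)$ oscillates by at most $r/N_r$ on each open interval $(t_{i-1},t_i)$. If $u$ is constant on $2B$, take $I=0$.

Choose $s_i\in(t_{i-1},t_i)$ and put $G_i=2B\cap\{t_{i-1}<u<t_i\}$. Almost every point of $G_i$ lies between two graphs with levels in $(t_{i-1},t_i)$. By (7), up to a null set,
$$G_i\subset\{|x_n-f_{s_i}|<Cr/N_r\}.\tag{8}$$

Let $T$ be the set of all the levels $t_i$ of all the balls. Then
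$$\#T\le C\sum_r r^{-d}N_r.\tag{9}$$
Assume for now that $4k_*\#T<R$, and take $\theta$ from Lemma 4.

### Step 3. An identity

Define $\theta_k(t)=\theta(t-\alpha(k))+\beta(k)$ for all $k\in\Gamma$, and set
$$v=\sum_k\chi_k\,\theta_k(u),\qquad Y=\sum_k\theta_k(u)\nabla\chi_k,\qquad\mu=\sum_k\chi_k\int_{\mathbb R}\theta_k'(t)\,e_t\,dt.$$
Reindexing shows that $v\in BV_\beta$ and that $Y$ and $\mu$ are invariant. The measure $\mu$ is nonnegative, because $\theta$ is nondecreasing.

The layer-cake formula and (5) give $\operatorname{div}(\theta_k(u)X)=-\int\theta_k'(t)e_t\,dt$. Therefore $\operatorname{div}(vX)=X\cdot Y-\mu$. Testing with $\chi$ and using (1), we obtain
$$S(\beta)-\ell(\beta)=\int_MX\cdot Y-\mu(M).\tag{10}$$

On $K$ we have
$$Y=\sum_{k\in\mathcal K}\big(\theta_k(u)-\theta(u)\big)\nabla\chi_k.\tag{11}$$
Thus $|Y|\le C|h|$ on $M$, and $Y=0$ on $K\cap\{u\in T\}$.

### Step 4. The estimate on one ball

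We claim that, for $B\in\mathcal B_r$ and $\varepsilon>0$,
$$\int_B|X||Y|\le\varepsilon r\,\mu(2B)+C_\varepsilon|h|\,\frac{r^n}{N_r}.\tag{12}$$

Use the levels of Step 2 and the cutoff $\zeta$ of Section 3. Put
$$\Delta_i=\theta(t_i)-\theta(t_{i-1}),\qquad A_i=\frac1r\int_{G_i}\zeta|X|,\qquad a=\frac{r^{n-1}}{N_r^2}.$$
For $k\in\mathcal K$, the monotone functions $\theta_k$ and $\theta$ agree at $t_{i-1}$ and $t_i$. So they differ by at most $\Delta_i$ between these levels. By (11),
$$\int_B|X||Y|\le Cr\sum_i\min(|h|,\Delta_i)\,A_i.\tag{13}$$

Define
$$\mu_i=\sum_{k\in\mathcal K}\int_{t_{i-1}}^{t_i}\theta_k'(t)\,e_t(\chi_k\zeta^2)\,dt\ge0.$$
Then $\sum_i\mu_i\le\mu(2B)$. For $t\in(t_{i-1},t_i)$, the set $(E_t\triangle E_{s_i})\cap2B$ lies in $G_i$. Hence (5) gives
$$|e_t(\chi_k\zeta^2)-e_{s_i}(\chi_k\zeta^2)|\le\int_{G_i}|X|\,|\nabla(\chi_k\zeta^2)|\le CA_i.$$
Since $\int_{t_{i-1}}^{t_i}\theta_k'=\Delta_i$ for every $k\in\mathcal K$, it follows that
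$$\Delta_i\,e_{s_i}(\zeta^2)\le\mu_i+C\Delta_iA_i.$$

On the other hand, Lemma 3 and (8) give $A_i^2\le Ca\,(e_{s_i}(\zeta^2)+a)$. Multiply by $\Delta_i$, substitute the preceding inequality, and absorb the term linear in $A_i$. The result is
$$\Delta_iA_i^2\le Ca\mu_i+C\Delta_ia^2.$$
If $\Delta_i>0$, this gives $A_i\le C\sqrt{a\mu_i/\Delta_i}+Ca$. As $\min(|h|,\Delta_i)\le\sqrt{|h|\Delta_i}$, we conclude that
$$\min(|h|,\Delta_i)A_i\le C\sqrt{|h|a\mu_i}+C|h|a.$$
This also holds if $\Delta_i=0$. Insert it into (13), apply Young's inequality, and sum over at most $6N_r$ indices. This proves (12).

### Step 5. Summation

Bounded overlap at each scale gives
$$\sum_r\sum_{B\in\mathcal B_r}r\,\mu(2B)\le C\mu(M)\sum_r r\le C'\mu(M).$$
Take $\varepsilon=1/C'$ in (12). The resulting multiple of $\mu(M)$ is absorbed by the negative term in (10). On $W_\rho$ we use $|X||Y|\le C|h|$. With (6), this yields
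$$S(\beta)-\ell(\beta)\le C|h|\Big(\rho^{n-d}+\sum_r\frac{r^{n-d}}{N_r}\Big).$$

Put $d'=\max(d,n/2)$. The dyadic sum $\sum_{\rho\le r\le r_0}r^{n/2-d}$ is at most $C\rho^{n/2-d'}$. So (9) and the last inequality become
$$\#T\le C_1\rho^{-d'},\qquad S(\beta)-\ell(\beta)\le C|h|\,\rho^{n-d'}.$$

Choose the smallest dyadic $\rho$ with $4k_*C_1\rho^{-d'}<R$. If $R=\infty$, let $\rho\to0$ instead. The assumption in Step 2 is then satisfied, and
$$S(\beta)-\ell(\beta)\le C|h|\,R^{-(n-d')/d'}.$$
For $n\le15$ we may take $d<n/2$, and the exponent is $1$. For $n\ge16$, taking $d$ close to $n-8$ gives every exponent below $8/(n-8)$. This proves the inequality.

### Sharpness

On $T^n=\mathbb R^n/\mathbb Z^n$, take a primitive vector $p=(p_1,p_2,0,\dots,0)$. Put
$$q=|p|,\qquad\nu=p/q,\qquad\xi=(-p_2,p_1,0,\dots,0)/q,$$
$$a_p(x)=\sqrt{1+q^{-2}\sin^2(2\pi p\cdot x)},\qquad g_p=a_p^{2/(n-1)}g_{\rm flat}.$$
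The metrics $g_p$ and their inverses are uniformly bounded in $C^2$. The stable norm of $g_p$ is the minimum of $\int_{T^n}a_p\,d|Du|$, with Euclidean total variation.

The fields $\nu\pm q^{-1}|\sin(2\pi p\cdot x)|\,\xi$ have Euclidean divergence zero and Euclidean length $a_p$. Taking their means gives
$$S(\beta)\ge\nu\cdot\beta+\frac2{\pi q}|\xi\cdot\beta|.\tag{14}$$
The function $q^{-1}\lfloor p\cdot x\rfloor\in BV_\nu$ jumps only where $a_p=1$, and has total variation $1$. So $S(\nu)=1$ and $\nu\in\partial S(\nu)$.

Let $0<s\le q^{-2}$. An integer vector with $\nu\cdot k<0<(\nu+s\xi)\cdot k$ has $|k|>1/(sq)\ge q$. The shortest integer vector with $\nu\cdot k=0<\xi\cdot k$ is $q\xi$. Thus $R(\nu,\nu+s\xi)=q$. For $\alpha=\ell=\nu$ and $\beta=\nu+s\xi$, inequality (14) now gives
$$S(\beta)-\ell(\beta)\ge\frac2\pi\,\frac{|\beta-\alpha|}{R(\alpha,\beta)}.$$
Since $q$ is arbitrarily large, no exponent above $1$ is possible. ∎

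### Proof of the Corollary

Let $h\in V(\alpha)$. Since $\alpha(k)=0$ implies $h(k)=0$, every $k$ with $\alpha(k)\le0<(\alpha+h)(k)$ satisfies $0<|\alpha(k)|<|h||k|$. Hence $R(\alpha,\alpha+h)\ge Q_\alpha(|h|)$, which proves (a).

Under the hypothesis of (b), $Q_\alpha(s)\ge(\gamma/s)^{1/(\tau+1)}$. So (b) follows from (a).

For (c), discreteness of $\Gamma$ gives $\liminf_{s\downarrow0}R(\alpha,\alpha+s\xi)\ge q$. Choose $\ell\in\partial S(\alpha)$ with $\ell(\xi)=-S'(\alpha;-\xi)$. Apply Theorem 1 with $\beta=\alpha+s\xi$, divide by $s$, and let $s\downarrow0$. ∎

## 7. Proof of Theorem 2

The statement is modelled on the relation between Aubry sets and faces in Lagrangian dynamics [Mas2]. Step 1 below is an analogue of the strict subsolutions of Fathi and Siconolfi [FS]. Steps 3 and 4 develop the integration over gaps used in [AB].

The set $\mathcal Z$ of calibrations of $\alpha$ is convex, weak-$*$ compact and metrizable. Take a dense sequence $(z_j)_{j\ge1}$ and put $z_*=\sum2^{-j}z_j\in\mathcal Z$. Defects are nonnegative, and they are affine and weak-$*$ continuous in the field. So a set is calibrated by $z_*$ if and only if it is calibrated by every element of $\mathcal Z$.

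Let $\mathcal C$ be the class of these sets. It is $\Gamma$-invariant, compact in $L^1_{\rm loc}$, and closed under countable unions and intersections. Compactness and the volume bounds in (R1) show that $\bar{\mathcal A}_\alpha$ is closed. Hence so is $\mathcal A_\alpha$. Put $U=M\setminus\mathcal A_\alpha$.

### Step 1. Strict calibrations

*For each $x\in U$, there are $z\in\mathcal Z$ and $\varepsilon>0$ with $|z|\le1-\varepsilon$ near $x$.*

Choose a smooth function $0\le\varphi\le1$, equal to $1$ near $x$ and supported in a small ball in $U$. Let $\bar\varphi$ be its lift to one ball in $\bar M$. For $0<\varepsilon<\frac12$, let $S_\varepsilon\le S$ be the stable norm of
$$g_\varepsilon=(1-\varepsilon\varphi)^{2/(n-1)}g.$$
Total variation for this metric is $(1-\varepsilon\varphi)|Du|$.

Multiply a $g_\varepsilon$-calibration of $\alpha$ by $d\mathrm{vol}_{g_\varepsilon}/d\mathrm{vol}_g$. This gives a $g$-divergence-free field $z$ with $|z|\le1-\varepsilon\varphi$ and $[z](\alpha)=S_\varepsilon(\alpha)$. So it suffices to show that $S_\varepsilon(\alpha)=S(\alpha)$ for some $\varepsilon$.

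Suppose not, and let $u_\varepsilon$ be a minimizer for $S_\varepsilon(\alpha)$. By (3),
$$e_{z_*}(u_\varepsilon)(M)<|Du_\varepsilon|(M)-S_\varepsilon(\alpha)=\varepsilon\,|Du_\varepsilon|(\bar\varphi).$$
Fix $\omega=\sum c_k\chi_k$ with $c_k>0$ and $\sum c_k=1$. This function is positive on $\bar M$, and the left side equals $e_{z_*}(u_\varepsilon)(\omega)$. By coarea, some superlevel set $F_\varepsilon$ of $u_\varepsilon$ satisfies
$$e_{z_*}(F_\varepsilon)(\omega)<\varepsilon\,|D1_{F_\varepsilon}|(\bar\varphi)\le C\varepsilon.$$
The last bound holds because $F_\varepsilon$ is $g_\varepsilon$-minimizing. The strict inequality forces $\partial F_\varepsilon$ to meet $\operatorname{spt}\bar\varphi$.

As $\varepsilon\to0$, a subsequence converges to a set $F$. Lower semicontinuity gives $F\in\mathcal C$. By the uniform volume bounds (R1), $\partial F$ meets $\operatorname{spt}\bar\varphi$. This contradicts $\operatorname{spt}\varphi\subset U$.

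### Step 2. Classes in $\mathcal D(\alpha)$ vanish on $U$

Let $c$ be a loop in $U$. Averaging finitely many fields from Step 1 gives $z\in\mathcal Z$ with $|z|\le1-\varepsilon$ on an open neighbourhood of $c$. By Poincaré duality with compact supports, there is a smooth divergence-free field $Y$, supported in that neighbourhood, with $[Y]=[c]$.

For small $s>0$, both fields $z\pm sY$ are admissible. Their values on $\alpha$ are at most $S(\alpha)$ and have average $S(\alpha)$. So both are calibrations of $\alpha$, and $[z]\pm s[c]\in\partial S(\alpha)$. Every $\beta\in\mathcal D(\alpha)$ therefore vanishes on $[c]$. Hence $\beta|_U=0$.

For the converse, fix $z,z'\in\mathcal Z$ and put $X=z-z'$. We must show that $[X](\beta)=0$ whenever $\beta|_U=0$.

### Step 3. The field $X$ on and near the Aubry set

First,
$$X=0\quad\text{almost everywhere on }\mathcal A_\alpha.\tag{15}$$
Indeed, let $x\in\partial E$, with $E\in\mathcal C$, be a Lebesgue point of both fields. A blow-up $F$ of $E$ at $x$ has $D1_F\ne0$ by (R1). Passing to the limit in the calibration identities gives
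$$|D1_F|\le z(x)\cdot D1_F,\qquad|D1_F|\le z'(x)\cdot D1_F.$$
Both vectors have length at most $1$. So both equal the inner normal of $F$ at $|D1_F|$-almost every point. This proves (15).

Next, let $N_w$ denote the $w$-neighbourhood. For $E\in\mathcal C$ and compact $K\subset\bar M$, we claim that
$$\int_{K\cap N_w(\partial E)}|X|=o(w)\qquad(w\to0).\tag{16}$$
Let $\Sigma=\partial E\cap\overline{N_1(K)}$. Given $\varepsilon>0$, use (R3) to choose a bounded open set $O$ that contains the singular points in $\Sigma$ and satisfies $|D1_E|(\bar O)<\varepsilon$. The lower perimeter bound in (R1) and a covering argument give
$$\operatorname{vol}N_w(\Sigma\cap O)\le Cw\,|D1_E|(N_w(O))\le C\varepsilon w$$
for small $w$.

The compact set $\Sigma\setminus O$ is covered by finitely many balls at which $E$ is graphical. Both fields calibrate $E$, so Lemma 3 bounds the integral of $|X|$ over $N_w(\Sigma\setminus O)$ by $C_Ow^2$. Since $\varepsilon$ is arbitrary, (16) follows.

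### Step 4. Integration over the complement

Let $W$ be a component of $\bar M\setminus\bar{\mathcal A}_\alpha$. We claim that
$$\bar W\setminus W\subset\partial P\cup\partial Q\qquad\text{for some }P,Q\in\mathcal C.\tag{17}$$

Choose countably many $E_j\in\mathcal C$ whose boundaries have dense union in $\bar{\mathcal A}_\alpha$. Each $1_{E_j}$ is almost everywhere constant on $W$. Let $P$ be the intersection of the sets for which this constant is $1$, and let $Q$ be the union of the others.

Suppose that $x\in\bar W$ lies in neither $\partial P$ nor $\partial Q$. Then $1_P$ and $1_Q$ are almost everywhere constant on a ball about $x$. This ball meets $W$, so the constants are $1$ and $0$ respectively. Every $1_{E_j}$ is therefore almost everywhere constant on the ball. The ball then misses $\bar{\mathcal A}_\alpha$, so $x\in W$. This proves (17).

Now suppose $\beta|_U=0$. Represent $\beta$ by a smooth closed form $\eta$, and write $\eta=df$ on $U$. Put $f_j=j\arctan(f/j)$, and lift it to the preimage of $U$. Each $f_j$ is bounded, $|df_j|\le|\eta|$, and $df_j\to\eta$ pointwise on $U$.

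Let $0\le\psi_w\le1$ be a Lipschitz function that vanishes on $N_w(\partial P\cup\partial Q)$, equals $1$ outside $N_{2w}(\partial P\cup\partial Q)$, and satisfies $|\nabla\psi_w|\le1/w$. By (17), the function $1_W\psi_w\chi f_j$ is Lipschitz with compact support in $W$. Testing $\operatorname{div}X=0$ with it gives
$$\int_W\psi_w\,X\cdot\nabla(\chi f_j)=-\int_W\chi f_j\,X\cdot\nabla\psi_w.$$
By (16), the right side tends to zero as $w\to0$. Also $\psi_w\to1$ on $W$, because $\partial P\cup\partial Q\subset\bar{\mathcal A}_\alpha$. Hence
$$\int_WX\cdot\nabla(\chi f_j)=0.$$

The integrand is bounded and vanishes outside $\operatorname{spt}\chi$, so we may sum over all components $W$. Since $\sum_k\chi_k=1$, we get $\int_Udf_j(X)=0$. Let $j\to\infty$ and use (15):
$$[X](\beta)=\int_M\eta(X)=\int_U\eta(X)=0.$$
By (2), $\beta\in\mathcal D(\alpha)$.

Together with Step 2, this proves the formula for $\mathcal D(\alpha)$. That space is the annihilator of the integer classes of loops in $U$, so it is rational. Finally, the exposed faces of the dual unit ball are the sets $\partial S(\alpha)$, whose affine hulls are translates of $\mathcal D(\alpha)^\perp$. ∎
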